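\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
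\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\title{Reflection groups and smoothings of symplectic quotient
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a finite group $G$ of linear automorphisms of a complex
vector space $V_o$, and put $V=V_o\oplus V_o^*$. One can try to remove
the singularities of $V/G$, keeping the canonical class trivial, in
two ways: by a crepant resolution, or by a flat deformation with
smooth general fiber.

The first way is well understood. D.~Kaledin \cite[Theorem 1.7]{K1}
proved that a projective crepant resolution can exist only if $G$ is
generated by complex reflections, and M.~Verbitsky \cite{V} extended
this to all finite symplectic groups. By the work of Etingof--Ginzburg,
Gordon, Ginzburg--Kaledin and Bellamy \cite{EG,Go,GK,Be}, such a
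resolution exists exactly for products of symmetric groups, wreath
products $G(m,1,n)$ and the Shephard--Todd group $G_4$. For symplectic
groups without an invariant Lagrangian subspace, see \cite{BS1,BST}.

The second way is a priori more flexible. A projective crepant
resolution gives a smoothing \cite{GK}, and Y.~Namikawa \cite{N3}
showed that its existence is equivalent to that of a {\em Poisson}
smoothing. But Poisson deformations depend on finitely many
parameters, while flat deformations depend on infinitely many as soon
as $\dim V\geq4$ and $G$ contains a reflection. For projective
symplectic varieties, global Hodge theory closes this gap
\cite{N1,N2}. For the germ $V/G$, the only earlier obstruction to a
flat smoothing that we know of is Schlessinger's rigidity theorem
\cite{Sch}, which applies to groups with no reflections at all.

\medskip

This paper is about arbitrary flat smoothings. Theorem~\ref{main} says
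that Kaledin's conclusion survives: {\em if $V/G$ is smoothable, then
$G$ is generated by complex reflections}. The same holds for
Verbitsky's theorem, and it is enough that the general fiber be a local
complete intersection.

One would then like to know that $V/G$ is smoothable if and only if it
has a projective crepant resolution. Theorem~\ref{class} proves this
for all irreducible reflection groups except $22$ primitive groups of
rank at most $4$, which we are not able to decide. In particular, the
answer is complete when $V_o$ is real, and when $V_o$ is irreducible of
dimension at least $5$. For a Weyl group, $V/G$ is smoothable
precisely in types $A$, $B$ and $C$.

The main tool in the classification is Theorem~\ref{unobs}: for most
reflection groups the deformations of $V/G$ are unobstructed. This
lets us put a hypothetical smoothing in one family with a deformation
whose singularities are known.

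\medskip

\noindent The sections are arranged as follows.
\begin{itemize}
\item Section 1 gives the definitions and the statements.
\item Section 2 proves Theorem~\ref{main} by a fixed point argument.
\item Section 3 collects general facts on obstructions.
\item Section 4 studies the tangent cone for the dihedral groups.
\item Section 5 treats the other imprimitive groups of rank $2$ and
proves Theorem~\ref{unobs}.
\item Section 6 treats $G(3,3,3)$, $D_4$ and $F_4$, and proves
Theorem~\ref{class}.
\end{itemize}

\section{Preliminaries}

By a {\em singularity} we mean a complete Noetherian local
$\C$-algebra with residue field $\C$. When a cone such as $V/G$ is
treated as a singularity, it is completed at its vertex.

\begin{defn}
A {\em deformation} of a singularity $A$ over a singularity $\Lambda$
is a singularity $\A$, flat over $\Lambda$, with
$\A/\m_\Lambda\A=A$. It is a {\em smoothing} if $\Lambda=\C[[t]]$ and
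the ring $\A[1/t]$ is regular. We call $A$ {\em unobstructed} if its
deformations lift along every surjection of Artinian base rings.
\end{defn}

An algebraic or analytic smoothing gives a smoothing in this sense
after completion. No Poisson structure and no grading is required to
deform.

\begin{theorem}\label{main}
Let $G\subset GL(V)$ be a finite group such that $V\cong V^*$ as
$G$-modules. Assume that $V/G$ has a deformation $\A$ over $\C[[t]]$
such that all local rings of $\A[1/t]$ are complete intersections.
Then $G$ is generated by elements $g$ with $\rk(g-1)\leq2$.

In particular, if $V=V_o\oplus V_o^*$ and $V/G$ is smoothable, then
$G\subset GL(V_o)$ is generated by complex reflections.
\end{theorem}

In the next statements $V=V_o\oplus V_o^*$, and irreducible reflection
groups are named as in the Shephard--Todd list.

\begin{theorem}\label{class}
Assume that $V/G$ is smoothable. Then every irreducible factor of the
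reflection group $G$ is either one of
\begin{equation}\label{good}
S_{n+1},\qquad G(m,1,n),\qquad G_4,
\end{equation}
or one of
\begin{equation}\label{open}
G_5,\dots,G_{22},\qquad G_{24},\quad G_{25},\quad G_{26},\quad G_{32}.
\end{equation}
If $V_o$ has a $G$-invariant real structure, or is irreducible of
dimension at least $5$, then $V/G$ is smoothable if and only if it has
a projective crepant resolution.
\end{theorem}

A subgroup $P\subset G$ is {\em parabolic} if it is the stabilizer of
a vector in $V$. We write $V_P$ for the $P$-invariant complement to
$V^P$, and call $\frac12\dim V_P$ the {\em rank} of $P$.

\begin{theorem}\label{unobs}
Let $G$ be a complex reflection group which has none of
$G_4,\dots,G_{22}$ as a parabolic subgroup. Then $V/G$ is
unobstructed.
\end{theorem}

Here is the known result with which these should be compared. By its
last sentence, Theorem~\ref{main} contains Kaledin's theorem.

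\begin{theorem}[\cite{Be}, {\cite[Corollary 1.21]{GK}}]\label{known}
For a complex reflection group $G$, the quotient $V/G$ has a
projective crepant resolution if and only if all irreducible factors
of $G$ are in \eqref{good}. Any symplectic quotient singularity with a
projective crepant resolution is smoothable.
\end{theorem}

\begin{remark}
Self-duality in Theorem~\ref{main} cannot be replaced by
$G\subset SL(V)$. Let $G$ be generated by
$\operatorname{diag}(i,i,-1,-1,-1)$. Then $V/G$ is the quotient of
$\{xy=z^2\}\subset\C^6$ by $\pm1$, and $\{xy=z^2+t\}/\pm1$ is a
smoothing, just as for the cone over the rational normal quartic. The
elements with $\rk(g-1)\leq2$ generate a subgroup of index $2$.
\end{remark}

We shall often localize. For a prime $\p$ of a singularity $A$, let
$A_{(\p)}$ be the completion of the strict henselization of $A_\p$.
By excellence, the map $A\to A_{(\p)}$ is regular. The residue field
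$K$ of $A_{(\p)}$ is algebraically closed and has the cardinality of
the continuum, so it is isomorphic to $\C$ over $\overline\Q$. All the
particular singularities below are defined over $\overline\Q$, so
whatever we prove about them over $\C$ holds over $K$.

\begin{lemma}\label{parabolic}
If $V/G$ is smoothable, then so is $V_P/P$ for every parabolic
subgroup $P$.
\end{lemma}

\begin{proof}
Let $\A$ be a smoothing of $A=\C[[V]]^G$, and let $\p$ be the ideal of
the image of $V^P$. Then $A_{(\p)}=K[[V_P]]^P$, and $\A_{(\p)}$ is a
smoothing of this ring.
\end{proof}

\section{Fixed points}

Let $V\cong V^*$, let $G_0\subset G$ be the normal subgroup generated
by the elements with $\rk(g-1)\leq2$, and assume that $Q=G/G_0$ is not
trivial. Put $A=\C[[V]]^G$ and $B=\C[[V]]^{G_0}$. The fixed locus of
$\gamma=gG_0\neq1$ in $V/G_0$ is the image of the union of the spaces
$V^h$, $h\in gG_0$. Its dimension is therefore
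\begin{equation}\label{dimfix}
r(\gamma)=\max_{h\in gG_0}\dim V^h\leq\dim V-3.
\end{equation}
The first step is the depth argument of \cite{Sch}.

\begin{lemma}\label{cover}
Every deformation $\A$ of $A$ over $\C[[t]]$ has the form $\B^Q$,
where $\B$ is a $Q$-equivariant deformation of $B$, finite over $\A$.
\end{lemma}

\begin{proof}
Let $U\subset\Spec B$ be the open set where $Q$ acts freely. Since $B$
is Cohen--Macaulay, \eqref{dimfix} gives $H^0(U,\calo)=B$ and
$H^1(U,\calo)=0$. The \'etale Galois cover $U\to U/Q$ extends uniquely
to a cover $U_n$ of the corresponding open subset of $\Spec\A/t^n$.
For $B_n=H^0(U_n,\calo)$ we obtain exact sequences
$$
0\longrightarrow B\xrightarrow{\ t^n\ }B_{n+1}\longrightarrow
B_n\longrightarrow0.
$$
Thus $\B=\varprojlim B_n$ is $t$-adically complete, has no
$t$-torsion, and $\B/t=B$. It is finite over $\A$ because $B$ is
finite over $A$. The map $\A\to\B^Q$ is an isomorphism because it is
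one modulo $t$.
\end{proof}

The second step is where self-duality enters. We show that a local
Lefschetz number, of the kind considered in \cite{BFQ}, is not zero.

\begin{prop}\label{fixed}
For $\gamma\neq1$, the fixed locus of $\gamma$ in $\Spec\B$ is not
contained in $\{t=0\}$.
\end{prop}

\begin{proof}
Put $S=\C[V]^{G_0}$ and $r=r(\gamma)$. Choose homogeneous
eigenvectors $x_1,\dots,x_N\in S$ of $\gamma$, with eigenvalues
$\zeta_j\neq1$ and degrees $d_j$, which generate the nontrivial
eigenspaces as modules over $S^\gamma$. Lift them to eigenvectors
$\wt x_j\in\B$. By Nakayama's lemma the lifts generate the nontrivial
eigenspaces of $\B$ over $\B^\gamma$, so they define the fixed locus
in $\Spec\B$. Consider the Koszul homology modules
$$
M_i=H_i(\wt x;\B),\qquad N_i=H_i(x;S).
$$
The $N_i$ are graded and have dimension at most $r$. Their completions
fit into $\gamma$-equivariant exact sequences
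\begin{equation}\label{koszul}
0\longrightarrow M_i/tM_i\longrightarrow\widehat N_i\longrightarrow
\ker(t|M_{i-1})\longrightarrow0.
\end{equation}

Suppose that the fixed locus lies in $\{t=0\}$. Then the $M_i$ also
have dimension at most $r$. So on each eigenspace of $M_i$, the kernel
and cokernel of $t$ have the same length at every prime of
$\B^\gamma$ of dimension $r$. By \eqref{koszul}, for each eigenvalue
the alternating sum of the $r$-dimensional cycles of the eigenspaces
of the $N_i$ is zero. For a graded module of dimension at most $r$,
the coefficient of $(1-s)^{-r}$ in the Hilbert series is a linear
function of this cycle. Hence
$$
\lim_{s\to1}\,(1-s)^r\sum_i(-1)^i\tr(\gamma s^{\deg}|N_i)=0.
$$
Computing the trace on the Koszul complex itself and using Molien's
formula, we find that the left-hand side equals
$$
\prod_j(1-\zeta_j)\cdot\frac1{|G_0|}\sum_{h\in gG_0}
\lim_{s\to1}\frac{(1-s)^r}{\det(1-sh)}.
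$$
A summand is zero if $\dim V^h<r$. Otherwise it is the product of
$(1-\lambda)^{-1}$ over the eigenvalues $\lambda\neq1$ of $h$. Since
$V\cong V^*$, these eigenvalues equal $-1$ or come in conjugate pairs,
so the product is positive. There is at least one such summand, which
is a contradiction.
\end{proof}

We conclude by purity, as Kac and Watanabe \cite{KW} do when $V/G$
itself is a complete intersection.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $Q\neq1$. The ring $\B$ is normal since $\B/t$ is. By
\eqref{dimfix}, $\Spec\B\to\Spec\A$ is \'etale outside a subset of
codimension at least $3$. An \'etale cover of a local complete
intersection extends across such a subset
\cite[Exp.~X, Th\'eor\`eme 3.4]{SGA2}. By normality, $\B[1/t]$ is
then \'etale over $\A[1/t]$. So $Q$ acts freely on $\Spec\B[1/t]$,
contrary to Proposition~\ref{fixed}. For the last assertion, note that
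the rank of $g-1$ on $V_o\oplus V_o^*$ is twice its rank on $V_o$.
\end{proof}

\section{The obstruction module}

Let $T^i_A$ be the (continuous) cotangent cohomology of a singularity
$A$. It is the cohomology of a complex of finite free $A$-modules
placed in degrees $\geq0$. The module $T^0_A$ consists of vector
fields, $T^1_A$ classifies first order deformations, and $T^2_A$
contains the obstructions to lifting along small extensions. The last
two modules, and the obstruction classes, are compatible with passage
to $A_{(\p)}$. Consequently,
\begin{equation}\label{ass}
\parbox{0.8\textwidth}{$A$ is unobstructed if $A_{(\p)}$ is
unobstructed for every associated prime $\p$ of $T^2_A$.}
\end{equation}

\begin{lemma}\label{depth}
Let $A$ be Cohen--Macaulay, and let $\p$ be a prime of height at least
$3$. Write $H^i_\p$ for local cohomology over $A_\p$.
\begin{enumerate}
\item If $H^2_\p(T^0)=H^3_\p(T^0)=0$, then
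$H^0_\p(T^1)=H^1_\p(T^1)=0$.
\item If $H^3_\p(T^0)=H^2_\p(T^1)=0$, then $\p$ is not associated to
$T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral sequence with $E_2^{ij}=H^i_\p(T^j)$ converges to the
local cohomology of a complex of free modules in degrees $\geq0$. This
vanishes in degrees $\leq2$. The assumptions say that the terms in
question have no nonzero differentials.
\end{proof}

The next lemma is close to a computation of B.~Fantechi \cite{Fa}.

\begin{lemma}\label{T1}
Let a finite group $G$ act on a smooth variety $M$. Let $\mathcal P$
be a conjugation invariant set of subgroups $P$, each acting freely
off a fixed locus $M^P$ of pure codimension $2$. Assume that outside
an invariant closed subset $\Sigma$ of codimension $\geq4$, the points
of $M^P$ have stabilizer $P$, and all other points have trivial
stabilizer. Then
$$
T^1_{M/G}\cong\Big(\bigoplus_{P\in\mathcal P}T^1_{M/P}\Big)^G
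$$
as sheaves on $M/G$. This sheaf is zero or Cohen--Macaulay of
codimension $2$.
\end{lemma}

\begin{proof}
The map $M/P\to M/G$ is \'etale along $M^P\setminus\Sigma$, so the two
sides agree off the image of $\Sigma$. Locally $M/P$ is the product of
a Du Val singularity and a smooth variety. Hence the right-hand side
is Cohen--Macaulay of codimension $2$, and has depth $\geq2$ along
$\Sigma$. The sheaf $T^0_{M/G}=(T^0_M)^G$ is maximal Cohen--Macaulay,
so the left-hand side has depth $\geq2$ along $\Sigma$ by
Lemma~\ref{depth}. Thus the isomorphism extends.
\end{proof}

\begin{prop}\label{rank2suffices}
Let $G\subset Sp(V)$ be finite. If $V_P/P$ is unobstructed for every
parabolic subgroup of rank $2$, then $V/G$ is unobstructed.
\end{prop}

\begin{proof}
Apply Lemma~\ref{T1} to the parabolic subgroups of rank $1$. At a
prime of height $\geq5$, the module $T^0$ has depth $\geq5$ and $T^1$
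has depth $\geq3$. So this prime is not associated to $T^2$. Off the
images of the spaces $V^P$ with $P$ of rank $\geq2$, the quotient is
locally a hypersurface and $T^2=0$. Now use \eqref{ass}.
\end{proof}

\begin{lemma}\label{section}
Let $C$ be an unobstructed singularity, and let $c\in\m_C$ be a
nonzerodivisor on both $C$ and $T^2_C$. Then $A=C/c$ is unobstructed.
\end{lemma}

\begin{proof}
A deformation of $C$ together with a lift of $c$ gives a deformation
of $A$. Such pairs lift along small extensions. The exact sequences
$$
A\to T^1_A\to T^1(C,A),\qquad
T^1_C\to T^1(C,A)\to T^2_C\xrightarrow{\,c\,}T^2_C
$$
show that every element of $T^1_A$ comes from a pair. Two liftings of
a deformation of $A$ along a small extension differ by an element of
$T^1_A$. By induction, every deformation of $A$ over an Artinian base
comes from a pair, and therefore lifts.
\end{proof}

For a local ring $R$, let $e(R)$ be its embedding dimension minus its
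dimension. This number is preserved by regular local maps, and does
not decrease when we divide by a nonzerodivisor. On the spectrum of an
equidimensional singularity it is upper semicontinuous, by the
Jacobian criterion.

\begin{defn}
A singularity $Z$ is {\em $k$-persistent} if every deformation $\ZZ$
of $Z$ over $\C[[t]]$ has a nonmaximal prime $\q$ with
$e(\ZZ_\q)\geq k$.
\end{defn}

For example, if $Z$ is rigid, that is, $T^1_Z=0$, then it is
$e(Z)$-persistent.

\begin{prop}\label{persist}
Let $A$ be an unobstructed Cohen--Macaulay singularity, let $k\geq1$,
and assume that $e(A_\q)<k$ for all nonmaximal primes $\q$. Assume
that some deformation $C$ of $A$ over $\C[[c]]$ has a nonmaximal prime
$\p$ such that $C_{(\p)}$ is $k$-persistent. Then $A$ is not
smoothable.
\end{prop}

\begin{proof}
Let $\A$ be a smoothing. Then $C\times_A\A$ is a deformation over
$\C[[c,t]]/(ct)$. Since $A$ is unobstructed, it extends to a
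deformation $\ZZ$ over $\C[[c,t]]$. Let $\Sigma\subset\Spec\ZZ$ be the
closed set where $e\geq k$. As $\ZZ_{(\p)}$ is a deformation of
$C_{(\p)}$, the set $\Sigma$ contains a prime strictly smaller than
$\p$. Thus $\dim\Sigma\geq2$, and $\Sigma\cap\{c=0\}$ contains a
nonmaximal prime $\q$. We have $e(\A_\q)\geq k$, so $t\in\q$. But
then $e(A_\q)\geq k$, a contradiction.
\end{proof}

\section{The tangent cone}

The use of weights to rule out smoothings goes back to Mumford and
Pinkham \cite{Mu,P}. We need a filtered version.

Let $A=\C[[x]]/I$ with $0\neq I\subset(x)^2$, and let $\Gamma$ be its
associated graded ring. Choose a column $f$ of homogeneous equations
for $\Gamma$, and a homogeneous matrix $r$ whose rows generate the
relations among them. These are the initial forms of equations $F_0$
and relations $R_0$ for $A$. A deformation over $\Lambda$ is given by
lifts $F,R$ of $F_0,R_0$ with $RF=0$. The {\em weight} of a term in an
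entry of $F$ or $R$ is its degree in $x$ minus the degree of the
corresponding entry of $f$ or $r$. This matches the usual grading
$T^i_\Gamma=\bigoplus_d T^i_\Gamma(d)$.

Call a deformation {\em equimultiple} if it is normally flat along a
section. Equivalently, in suitable coordinates $F$ and $R$ can be
chosen without terms of negative weight. Then the entries of $F$ lie
in $(x)^2$, so the deformation is not a smoothing.

\begin{lemma}\label{filtered}
Let $d_0\geq0$. If $T^1_\Gamma(d)=0$ for $d<d_0$, then every
deformation of $A$ is equimultiple. If moreover $T^2_\Gamma(d)=0$ for
$d\geq d_0$, then $A$ is unobstructed.
\end{lemma}

\begin{proof}
We show that $F-F_0$ and $R-R_0$ can be given weight $\geq d_0$. Let
$\Lambda'\to\Lambda=\Lambda'/\eps$ be a small extension, and suppose
this has been achieved over $\Lambda$. The terms of smallest weight
$d<d_0$ in $F-F_0$ and $R-R_0$ are $\eps g$ and $\eps\rho$, where
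$rg+\rho f=0$. So $g$ has a class in $T^1_\Gamma(d)=0$, and
$g=\xi(f)+Mf$ for a vector field $\xi$ and a matrix $M$ of weight $d$.
Applying $1-\eps\xi$ and $1-\eps M$, we reduce to $g=0$. Then
$\rho=Nr$ for a matrix $N$, and $1-\eps N$ removes $\rho$. After
finitely many steps we reach weight $d_0$. Over a complete base the
successive changes converge. This proves the first claim.

Now take such a presentation over $\Lambda$, and multiply each term of
weight $d$ by $s^d$. We get a graded deformation of $\Gamma$ over
$\Lambda[[s]]$, with $\deg s=-1$. Modulo $s^{d_0}$ it is constant in
the direction of $\Lambda$, so it extends to
$\Lambda'[[s]]/(\eps s^{d_0})$. The obstruction to passing from
$\eps s^d$ to $\eps s^{d+1}$ lies in $T^2_\Gamma(d)=0$. So it extends
to a graded deformation over $\Lambda'[[s]]$. Setting $s=1$ gives the
required lifting.
\end{proof}

\begin{remark}\label{minusone}
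Suppose only that $T^1_\Gamma(d)=0$ for $d<-1$, and that
$T^0_\Gamma(-1)=0$. Then the section of an equimultiple deformation is
unique, since two sections which agree modulo $\eps$ differ by a
constant vector field tangent to $\Gamma$. The first part of the proof
removes all terms of weight $<-1$. The class of the term of weight
$-1$ in $T^1_\Gamma(-1)\otimes\ker(\Lambda'\to\Lambda)$ then vanishes
if and only if the deformation stays equimultiple over $\Lambda'$.
\end{remark}

Let now $G=G(m,m,2)$ be dihedral, with $m\geq4$. There are coordinates
$u=(u_1,u_2)$, $v=(v_1,v_2)$ on $V$ in which the rotations act by
$(\zeta u,\zeta^{-1}v)$, $\zeta^m=1$, and a reflection $\sigma$
exchanges $u$ and $v$. The group $SL_2$, acting on $u$ and $v$
simultaneously, commutes with $G$. Let $E_j$ be the span of the
monomials with $\deg_u-\deg_v=jm$. Then
$$
\C[V]^G=E_0^\sigma\oplus\bigoplus_{j>0}\{f+\sigma f\mid f\in E_j\}.
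$$
Give $u_i$ degree $1/m$ and $v_i$ degree $1-1/m$. For a monomial
$f\in E_j$, $j>0$, the degree of $\sigma f$ exceeds that of $f$. So
the associated graded ring of $\C[V]^G$ is
$$
\Gamma=E_0^\sigma\oplus\bigoplus_{j>0}E_j.
$$
The ring $E_0^\sigma$ is freely generated by $q_1=u_1v_1$,
$q_2=u_1v_2+u_2v_1$, $q_3=u_2v_2$. We have
$E_0=E_0^\sigma\oplus\Delta E_0^\sigma$, where $\Delta=u_1v_2-u_2v_1$.
The identities $\Delta u_1=q_2u_1-2q_1u_2$ and
$\Delta u_2=2q_3u_1-q_2u_2$ show that $\Gamma$ is generated by the
$q_i$ and the monomials of degree $m$ in $u$. All of these have degree
$1$. Hence $\Gamma$ is the tangent cone of $V/G$, and $e(V/G)=m$.

\begin{prop}\label{cone}
We have $T^0_\Gamma(-1)=0$ and
\begin{enumerate}
\item $T^1_\Gamma(d)=0$ if $2d<m-6$;
\item $T^2_\Gamma(d)=0$ if $d\geq0$ and $2d\geq m-7$.
\end{enumerate}
If $m=4$, then $\dim T^1_\Gamma(-1)\leq1$, and the automorphism
$\iota$ which acts on $E_j$ by $(-1)^j$ acts on this space by $-1$.
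\end{prop}

\begin{proof}
The normalization of $\Gamma$ is
$$
\wt\Gamma=\bigoplus_{j\geq0}E_j=\C[u,v,\alpha]^{\C^*},
$$
where $u,v,\alpha$ have $\C^*$-weights $1,-1,-m$ and degrees $0,1,1$.
It is Cohen--Macaulay of dimension $4$, and
$\wt\Gamma/\Gamma=\Delta E_0^\sigma$ has depth $3$. So $\Gamma$ is
Cohen--Macaulay, and $T^i_\Gamma$ for $i\leq2$ can be computed off the
vertex.

Let $Y,\wt Y,D,\wt D$ be the spectra of
$\Gamma,\wt\Gamma,E_0^\sigma,E_0$ with the vertices removed. The
variety $\wt Y$ is the free quotient of
$\{u\neq0\}\times\{(v,\alpha)\neq0\}$ by $\C^*$. It contains
$\wt D=\{\alpha=0\}$, and $Y$ is obtained by gluing $\wt D$ to itself
via $\sigma$. The module $E_1$ gives a line bundle on $\wt D$, hence a
bundle of rank $2$ on $D=\C^3\setminus0$, with local bases of the form
$a$, $b=\Delta a$. Near $D$, the variety $Y$ is the hypersurface
\begin{equation}\label{umbrella}
b^2=wa^2,\qquad w=\Delta^2=q_2^2-4q_1q_3,
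\end{equation}
in the dual bundle. Elsewhere $Y$ is smooth. Thus only the cotangent
cohomology sheaves $\T^0,\T^1$ of $Y$ are nonzero, and we have exact
sequences
\begin{equation}\label{ltg}
H^i(Y,\T^0)\longrightarrow T^i_\Gamma\longrightarrow
H^{i-1}(Y,\T^1),\qquad i=1,2.
\end{equation}

We begin with $\T^0$. Vector fields on $Y$ are those vector fields on
$\wt Y$ which are tangent to $\wt D$ and have $\sigma$-invariant
restriction to it. Writing $T^-_{\wt D}$ for the anti-invariant part
and $\calo(k)$ for functions of $\C^*$-weight $k$, we have exact
sequences
\begin{gather*}
0\to\T^0\to T_{\wt Y}(-\log\wt D)\to T^-_{\wt D}\to0,\\
0\to\calo\to\calo(1)^2\oplus\calo(-1)^2\oplus\calo\to
T_{\wt Y}(-\log\wt D)\to0.
\end{gather*}
By the K\"unneth formula, $H^1(\calo(k))=H^2(\calo(k))=0$ for
$|k|\leq1$, and $H^3(\calo)$ lies in negative degrees. So for
$T_{\wt Y}(-\log\wt D)$, the space $H^0$ lies in degrees $\geq0$,
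$H^1$ is zero, and $H^2$ lies in negative degrees. Vector fields on
the quadric cone $\wt D$ are generated over $E_0$ by
$\mathfrak{gl}_2\times\mathfrak{gl}_2$, so they lift to $\wt Y$.
Finally, $H^1(\wt D,T_{\wt D})$ is $T^1$ of a node, which lies in
degree $-2$. Therefore $T^0_\Gamma(-1)=0$, $H^1(Y,\T^0)=0$, and
$H^2(Y,\T^0)$ lies in negative degrees.

We turn to $\T^1$. Let $\N$ be the line bundle on $D$ dual to the
kernel of $S^2E_1\to E_2$; this kernel is spanned by the equation
\eqref{umbrella}. The Jacobian ideal of the equation is $(b,wa,a^2)$,
which gives an exact sequence
$$
0\longrightarrow\N\otimes(E_1/\Delta E_1)\longrightarrow\T^1
\longrightarrow\N\longrightarrow0.
$$
The part of $E_j$ of degree $j+k$ has dimension $(k+1)(jm+k+1)$, so
$E_j$ has Hilbert series
$$
\frac{(jm+1)s^j-(jm-1)s^{j+1}}{(1-s)^3}.
$$
Hence $\det E_j$ is generated in degree $2j+1-jm$, and
$\N=\det E_2\otimes(\det E_1)^{-3}$ is generated in degree $m-4$. Thus
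$H^0(D,\N)$ lies in degrees $\geq m-4$, and $H^1(D,\N)=0$.

The sheaf $E_1/\Delta E_1$ is supported on the cone over the conic
$w=0$, and its part of degree $d$ corresponds to
$\calo_{\PP^1}(m+2d-2)$. After the twist by $\N$, the part of degree
$d$ becomes $\calo_{\PP^1}(2d+6-m)$. This has no $H^0$ for $2d<m-6$
and no $H^1$ for $2d\geq m-7$. Both vanishing claims now follow from
\eqref{ltg}. For $m=4$ and $d=-1$ only $H^0(\calo_{\PP^1})$ remains,
and $\iota$ acts by $1$ on $\N$ and by $-1$ on $E_1$.
\end{proof}

\begin{corr}\label{dihedral}
For $G=G(m,m,2)$ with $m\geq5$, the quotient $V/G$ is unobstructed and
not smoothable.
\end{corr}

\begin{proof}
Apply Lemma~\ref{filtered} with $d_0=\lceil(m-6)/2\rceil$.
\end{proof}

The case $m=4$ has an application in rank $3$.

\begin{prop}\label{443}
For $G=G(4,4,3)$, the quotient $V/G$ is not smoothable.
\end{prop}

\begin{proof}
Let $P=G(4,4,2)$ be the stabilizer of the third coordinate axis, let
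$\Gamma$ be the tangent cone of $Z=V_P/P$, and put
$L=T^1_\Gamma(-1)$. The element
$\nu=\operatorname{diag}(i,1,-i)\in G$ normalizes $P$. On the first
two coordinates of $V_o$ it is the product of a scalar and
$\operatorname{diag}(\xi,\xi^{-1})$, where $\xi^4=-1$. The scalar acts
on $\Gamma$ through $SL_2$, and the second factor acts as $\iota$. So
$\nu=-1$ on $L$.

Let $\A$ be a deformation of $V/G$ over $\C[[t]]$, and let $S$ be the
punctured spectrum of $\C[[V^P]]$. The map $Z\times V^P\to V/G$ is
\'etale along $0\times(V^P\setminus0)$. Hence $\A$ induces a
$\nu$-equivariant formal deformation of the formal neighborhood of $S$
in $Z\times S$. Locally on $S$ we can lift the projection to $S$, and
view this as a deformation of $Z$ with base $\calo_S[[t]]$.

Let $a\leq\infty$ be maximal such that it is equimultiple modulo
$t^a$. If $a<\infty$, Remark~\ref{minusone} gives local obstructions
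with values in $L\otimes\calo_S$. They do not depend on the lifted
projection: functions on $S$ have degree $0$, so changing their lifts
creates no terms of negative weight. By uniqueness of the section, the
obstructions glue to a nonzero $\nu$-invariant element
$$
\lambda_a\in L\otimes H^0(S,\calo_S)=L\otimes\C[[V^P]].
$$
Since $\nu=-1$ on $L$, this element vanishes at the origin. Therefore
it vanishes at a prime $\p$ of height $1$ in $\C[[V^P]]$. If
$a=\infty$, let $\p$ be any prime of height $1$.

The ring $\A'=\A_{(\p)}$ is a deformation of $Z$ over $K[[y,t]]$,
where $y$ is a uniformizer at $\p$. By uniqueness of sections, there
is a smallest ideal $J\subset K[[y,t]]$ modulo which it is
equimultiple. By minimality, the obstruction in $L\otimes J/\m J$
spans $J/\m J$. So $J=(\lambda)$ is principal.

If $a=\infty$, then $\lambda=0$. Otherwise $\lambda=t^a\lambda'$,
where $\lambda'(y,0)$ and $\lambda_a$ generate the same nonzero proper
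ideal of $K[[y]]$. In both cases $\lambda$ is divisible by an
irreducible element $\pi$ prime to $t$. The deformation $\A'/\pi$ is
equimultiple, so it has $e=4$ at the generic point of its section. At
that point $t\neq0$ and $e(\A')\geq3$. Thus $\A$ is not a smoothing.
\end{proof}

\section{The case of rank $2$}

\begin{prop}\label{rank2}
For every $G=G(m,p,2)$, the quotient $V/G$ is unobstructed. If
$1<p<m$, it is not smoothable.
\end{prop}

\begin{proof}
Write $m=kp$, and assume first that $k\geq2$ and that
$\C^4/G(p,p,2)$ is unobstructed. The quotient of $V$ by the normal
subgroup $\mu_k^2\subset G$ is given by $x_iy_i=z_i^k$, $i=1,2$. The
group $\overline G=G/\mu_k^2=G(p,p,2)$ acts on $(x,y)$ by its doubled
reflection representation, and permutes $z_1,z_2$. Consider the
hypersurface
$$
H=\{x_1y_1-z_1^k=x_2y_2-z_2^k\}\subset\C^6,
$$
and let $c$ be the common value of the two sides. Then
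$C=H/\overline G$ is a deformation of $V/G$ with parameter $c$.

The variety $H\setminus0$ is smooth. Each reflection in $\overline G$
fixes a linear subspace $\C^3\subset H$. A nontrivial rotation fixes
the $k$ lines $x=y=0$, $z_1^k=z_2^k$. For $p\geq2$, the transversal
singularity of $C$ is $\C^4/G(p,p,2)$ along the line $z_1=z_2$. Along
the other lines it is an isolated singularity $\C^4/\mu_p$, which is
rigid \cite{Sch}. At all other nonzero points $C$ is a hypersurface.

By Lemma~\ref{T1}, off the origin $T^1_C$ is a direct summand of the
direct image of a line bundle on a disjoint union of copies of
$\C^3\setminus0$. Hence $H^2_\m(T^1_C)=0$. Since $H$ is
Cohen--Macaulay of dimension $5$, the sequence
$0\to T_H\to\calo^6\to\calo\to0$ on $H\setminus0$ gives
$H^3_\m(T^0_H)=0$. The same follows for $T^0_C=(T^0_H)^{\overline G}$.
By Lemma~\ref{depth}, the associated primes of $T^2_C$ are among the
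generic points of the lines. There $c=-z_1^k\neq0$. By \eqref{ass} and
Lemma~\ref{section}, both $C$ and $V/G$ are unobstructed.

Next we check that $\C^4/G(p,p,2)$ is unobstructed for every $p$. For
$p\leq2$ it is a complete intersection. For $p=3$ it is Gorenstein of
codimension $3$, hence Pfaffian and unobstructed \cite{BE}. The group
$G(4,4,2)$ is conjugate to $G(2,1,2)$, which is the case $k=2$, $p=1$
above. For $p\geq5$ use Corollary~\ref{dihedral}.

Finally let $k,p\geq2$. Off the origin $V/G$ has $e\leq1$, while
$\C^4/\mu_p$ is rigid with $e=2p+2$. So Proposition~\ref{persist}
applies to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unobs}]
By Steinberg's theorem, a parabolic subgroup of rank $2$ is a
reflection group. So it is either some $G(m,p,2)$, or a product of two
cyclic groups, in which case the quotient is a complete intersection.
Apply Propositions~\ref{rank2} and~\ref{rank2suffices}.
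\end{proof}

\section{Terminalizations}

Three groups remain: $G(3,3,3)$ and the Weyl groups $D_4=G(2,2,4)$ and
$F_4$. Their quotients are unobstructed by Theorem~\ref{unobs}, and we
shall apply Proposition~\ref{persist}.

Let $\wt X\to V/G$ be a projective crepant $\Q$-factorial
terminalization. By \cite[Theorem 5.5]{N3}, restricted to a general
line, it extends to a map of $\C^*$-equivariant one-parameter
deformations. The deformation of $\wt X$ is locally trivial, and the
map is an isomorphism on the nonzero fibers. Hence
\begin{equation}\label{nam}
\parbox{0.8\textwidth}{every isolated singularity of $\wt X$ occurs as
$C_{(\p)}$, where $C$ is a one-parameter deformation of $V/G$ and
$\dim C/\p=1$.}
\end{equation}
Recall also that crepant divisors over $V/G$ correspond to conjugacy
classes of reflections \cite{IR}.

We need bounds for $e$ off the origin. The maximal proper parabolic
subgroups are $S_3$ for $G(3,3,3)$; $S_4$ and $\mu_2^3$ for $D_4$; and
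$G(2,1,3)$ and $S_3\times\mu_2$ for $F_4$. The invariants of $S_3$,
$S_4$ and $G(2,1,3)$ are generated by $3+4$, $3+4+5$ and $3+5+7$
polarized power sums. So off the origin of $V/G$ we have
\begin{equation}\label{bounds}
e\leq3\ \text{ for }G(3,3,3),\qquad e\leq6\ \text{ for }D_4,\qquad
e\leq9\ \text{ for }F_4.
\end{equation}

Denote by $g_2$ and $b_3$ the closures of the minimal nilpotent orbits
in the Lie algebras of types $G_2$ and $B_3$. They have $e=14-6=8$ and
$e=21-8=13$.

\begin{lemma}\label{rigid}
The singularities $g_2$ and $b_3$ are rigid.
\end{lemma}

\begin{proof}
Each is the normal cone over an adjoint variety $F$ with
$H^1(F,\calo(k))=0$ for all $k$. It suffices to show that
$H^1(F,T_F(k))=0$. Use the contact sequence
$0\to\mathcal D\to T_F\to\calo(1)\to0$. The highest root $\theta$ is
the fundamental weight of a simple root $\alpha$, and $\mathcal D$ is
irreducible with highest weight $\theta-\alpha$. The weight
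$\lambda=(k+1)\theta-\alpha+\rho$ takes the value $k$ on
$\alpha^\vee$. For a neighboring simple root $\beta$ put
$n=-\langle\alpha,\beta^\vee\rangle\geq1$; then $s_\alpha\lambda$
takes the value $1+n+kn$ on $\beta^\vee$. By Bott's theorem,
$H^1(\mathcal D(k))$ is zero unless $k=-1$, when it has dimension $1$.
In that case $H^0(\calo)$ maps onto it, because $H^0(T_F(-1))=0$.
\end{proof}

We find these singularities on covers of quiver varieties, as is done
for dihedral groups in \cite{BBFJLS}.

\begin{lemma}\label{quiver}
For $G(3,3,3)$ there is a $\Q$-factorial terminalization $\wt X$ with
a point of type $g_2$. For $D_4$ there is one with a unique singular
point, which is of type $b_3$.
\end{lemma}

\begin{proof}
Let $G=G(p,p,n)$ with $(p,n)=(3,3)$ or $(2,4)$. Let $\MM$ be the
reduced Hilbert scheme of $n$ points on $\C^2/\mu_p$. By \cite{CGGS},
this is a crepant partial resolution of $V/G(p,1,n)$. It is the quiver
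variety of the cyclic quiver with dimension vector $(n,\dots,n)$,
framing $1$ at the vertex $0$, and stability parameter
$(1,0,\dots,0)$.

Of the two strata of codimension $2$ in $V/G(p,1,n)$, the map from
$\MM$ resolves the diagonal, and is generically an isomorphism over
the other. So it has one exceptional divisor. Let $\wt X$ be the
normalization of $\MM$ in the function field of $V/G$. The cyclic
cover $\wt X\to\MM$ of degree $p$ is \'etale in codimension $1$,
because $V/G\to V/G(p,1,n)$ is \'etale over a general point of the
diagonal. Thus $\wt X\to V/G$ is crepant. The group $G$ has one class
of reflections, so $\wt X$ is terminal and has one exceptional
divisor. A relatively ample class is a nonzero rational multiple of
this divisor, so $\wt X$ is $\Q$-factorial.

A point of $\MM$ is the sum of a stable framed module, of dimension
$(v_i)$ with $v_0=n$, and of $n-v_i$ copies of the simple module at
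each vertex $i\neq0$. The stable summands are the modules
$\C[x,y]/I$, with $I$ invariant under $\mu_p$, whose socle consists of
invariants. \'Etale locally and up to a smooth factor, $\MM$ is the
affine quiver variety of type $A_{p-1}$ with dimensions $n-v_i$ and
framings $v_{i-1}+v_{i+1}-2v_i$; see \cite{CB} and
\cite[Section 3]{BS2}.

For $p=3$ take $I=(x^4,x^2y,y^2)$, so that $v=(3,1,2)$. The dimensions
are $(2,1)$ and the framings are $(3,0)$, which gives the nilpotent
cone of $\mathfrak{sl}_3$. For $p=2$ we have $v=(4,4-j)$, and the
stratum has dimension $8-2j^2$. For $j=0$ it is the smooth locus, and
for $j=1$ the transversal singularity is $A_1$. For $j=2$ it is the
single point $I=(x,y)^3$, with local model
$\{a\in\mathfrak{sl}_4\mid a^2=0\}$.

The terminal variety $\wt X$ is smooth in codimension $2$, and $p$ is
prime. So the cover is totally ramified over the singularities of
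codimension $2$, and hence over the two points just found. The open
orbits in the two local models have fundamental groups of orders $3$
and $2$, so locally we obtain their universal covers. By \cite{BK},
these give $g_2$ and $b_3$. For $p=2$ the cover is smooth over the
strata $j=0,1$.
\end{proof}

In the second case the covering involution acts on
$b_3\subset\Lambda^2\C^7$ through a reflection of $\C^7$ \cite{BK}. To
treat $F_4$, consider the symplectic $SL_2$-module
$W=S^3\C^2\oplus(\C^2)^5$, with moment map $\mu$. Let $Z=W\red SL_2$
be the quotient of $N=\mu^{-1}(0)$.

\begin{lemma}\label{Z}
The variety $Z$ is normal of dimension $8$, and has an isolated
singularity which is $16$-persistent.
\end{lemma}

\begin{proof}
Let $N_0\subset N$ be the fiber over $0\in Z$. The null cone of $W$ is
irreducible of dimension $8$, and $\mu$ does not vanish on it. So
$\dim N_0\leq7$. A closed orbit with nontrivial stabilizer lies in
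$S^3\C^2$, where $\mu$ is the Hessian and vanishes only on cubes.
Hence all nonzero closed orbits in $N$ are free, and
$U=N\setminus N_0$ is smooth of dimension $11$ and a principal bundle
over $Z\setminus0$. Thus $N$ is a normal complete intersection, $N_0$
has codimension at least $4$, and
$H^1(U,\calo)=H^2(U,\calo)=0$. All this remains true after completing
$Z$.

Let $\ZZ$ be a deformation of $Z$ over $\C[[t]]$. The principal bundle
extends to every order, since the obstructions lie in
$(H^2(U,\calo)\otimes\mathfrak{sl}_2)^{SL_2}=0$. As in
Lemma~\ref{cover}, its global functions give an equivariant
deformation of $N$ with ring of invariants $\ZZ$. Lifting coordinates
and equations equivariantly, we get
$$
\ZZ=\big(\C[[W,t]]/(\mu_t)\big)^{SL_2},
$$
where $\mu_t$ is an equivariant deformation of $\mu$.

The ideal of $\ZZ$ in $\C[[W,t]]^{SL_2}$ is generated by the pairings
of $\mu_t$ with the covariants $W\to\mathfrak{sl}_2$. These covariants
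have even degree at least $2$, and the quadratic ones span a space of
dimension $1+5+15=21$. On the other hand, $\C[W]^{SL_2}$ has $10$
generators of degree $2$, none of which involves $S^3\C^2$. It
therefore has $35$ independent indecomposable invariants of degree
$4$, obtained by evaluating the cubic form on three of the five
vectors. So at the generic point of the section $W=0$ we have
$e(\ZZ)\geq10+35-21-8=16$.
\end{proof}

\begin{lemma}\label{F4}
For $F_4$, the singularity $Z$ occurs on a $\Q$-factorial
terminalization of $V/G$.
\end{lemma}

\begin{proof}
We use the following remark. A normal projective modification of a
$\Q$-factorial variety with a single exceptional divisor $E$ equals
$\Proj\bigoplus_k\pi_*\calo(-kE)$. If $E$ is the crepant divisor over
a locus of transversal $A_1$ singularities, this is the blow-up of the
symbolic powers of the ideal of that locus. It commutes with
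completion.

We have $F_4=D_4\rtimes S_3$. By the remark, $S_3$ acts on the
terminalization $\wt X$ for $D_4$, and it fixes the singular point.
Since $F_4$ has two classes of reflections, a $\Q$-factorial
terminalization of $\wt X/S_3$ (which exists by \cite{BCHM}) extracts
one further divisor. So it is a symbolic blow-up as above.

The action of $S_3$ on the completed cone $b_3$ is conjugate to a
graded one, since automorphisms acting trivially on the tangent cone
form a prounipotent group. The group of graded automorphisms is
$\C^*\times SO_7$. One transposition is the covering involution of
$\wt X\to\MM$, so all three act through reflections of $\C^7$. Thus we
may take $\C^7$ to be the sum of the reflection representation of
$S_3$ and five trivial representations. As
$b_3=(\C^2\otimes\C^7)\red SL_2$, we get
$$
b_3/S_3=\big(\C^4/S_3\times(\C^2)^5\big)\red SL_2.
$$

Let $\mathcal H\to\C^4/S_3$ be the Hilbert scheme of three points in
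the plane with center of mass $0$. Let $Y$ be the reduction of
$\mathcal H\times(\C^2)^5$ by $SL_2$, formed with an ample line
bundle. It is projective over $b_3/S_3$. The point $((x,y)^2,0)$ is
fixed by $SL_2$, hence semistable, and its tangent space is $W$. By
the equivariant Darboux theorem, $Y$ has the singularity $Z$ at the
image of this point. The image lies on the component birational to
$b_3/S_3$, because $N$ is irreducible and dominates $S^3\C^2$.

The normalization of this component is Poisson \cite{K2}, hence
crepant over $b_3/S_3$. Crepant divisors over a symplectic variety are
centered in codimension $2$ \cite{N1}. The only singular locus of
codimension $2$ in the $\Q$-factorial variety $b_3/S_3$ is the image
of the minimal orbit closure of $\mathfrak{so}_6$. It is irreducible
and of type $A_1$. Our modification is nontrivial, since $Z$ is
isolated. So it is the symbolic blow-up, and the lemma follows.
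\end{proof}

\begin{prop}\label{three}
For $G(3,3,3)$, $D_4$ and $F_4$, the quotient $V/G$ is not smoothable.
\end{prop}

\begin{proof}
By Lemmas~\ref{rigid}--\ref{F4}, the terminalizations have isolated
singularities which are respectively $8$-, $13$- and $16$-persistent.
Combine \eqref{nam}, \eqref{bounds}, Theorem~\ref{unobs} and
Proposition~\ref{persist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $V/G$ be smoothable. By Theorem~\ref{main}, $G$ is a reflection
group. By Lemma~\ref{parabolic}, Corollary~\ref{dihedral} and
Propositions~\ref{443}, \ref{rank2} and~\ref{three}, it has no
parabolic subgroup among
\begin{gather*}
G(m,p,2)\ \ (1<p<m),\qquad G(m,m,2)\ \ (m\geq5),\\
G(3,3,3),\qquad G(4,4,3),\qquad D_4,\qquad F_4.
\end{gather*}
The group $G(m,p,l)$ is parabolic in $G(m,p,n)$ for $l\leq n$. So the
only irreducible factors $G(m,p,n)$ with $p>1$ and $n\geq2$ that can
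occur are $G(3,3,2)=S_3$, $G(4,4,2)=G(2,1,2)$ and $G(2,2,3)=S_4$.

For the exceptional groups we use the tables of parabolic subgroups in
\cite[Appendix C]{OT}. The groups $G_{23},G_{27},G_{30}$ contain
$G(5,5,2)$; the group $G_{28}$ is $F_4$; $G_{29}$ contains $G(4,4,3)$;
$G_{31}$ contains $G(4,2,2)$; and $G_{33},G_{34}$ contain $D_4$. This
leaves exactly \eqref{good} and \eqref{open}.

The groups \eqref{open} are not real and have rank at most $4$. The
last assertion therefore follows from Theorem~\ref{known}.
\end{proof}

\begin{thebibliography}{BBFJLS}

\bibitem[BFQ]{BFQ} P. Baum, W. Fulton, G. Quart, {\em
Lefschetz--Riemann--Roch for singular varieties}, Acta Math. 143
(1979).

\bibitem[Be]{Be} G. Bellamy, {\em On singular Calogero--Moser spaces},
Bull. London Math. Soc. 41 (2009).

\bibitem[BBFJLS]{BBFJLS} G. Bellamy, C. Bonnaf\'e, B. Fu, D. Juteau,
P. Levy, E. Sommers, {\em A new family of isolated symplectic
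singularities with trivial local fundamental group}, Proc. London
Math. Soc. 126 (2023).

\bibitem[BS1]{BS1} G. Bellamy, T. Schedler, {\em On the (non)existence
of symplectic resolutions for imprimitive symplectic reflection
groups}, arXiv:1309.3558.

\bibitem[BS2]{BS2} G. Bellamy, T. Schedler, {\em Symplectic
resolutions of quiver varieties}, Selecta Math. 27 (2021).

\bibitem[BST]{BST} G. Bellamy, J. Schmitt, U. Thiel, {\em Towards the
classification of symplectic linear quotient singularities admitting a
symplectic resolution}, Math. Z. 300 (2022).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
{\em Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem[BK]{BK} R. Brylinski, B. Kostant, {\em Nilpotent orbits,
normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7
(1994).

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, {\em Algebra structures
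for finite free resolutions, and some structure theorems for ideals of
codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[CGGS]{CGGS} A. Craw, S. Gammelgaard, \'A. Gyenge, B.
Szendr\H{o}i, {\em Punctual Hilbert schemes for Kleinian singularities
as quiver varieties}, Algebr. Geom. 8 (2021).

\bibitem[CB]{CB} W. Crawley-Boevey, {\em Normality of
Marsden--Weinstein reductions for representations of quivers}, Math.
Ann. 325 (2003).

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, {\em Symplectic reflection
algebras, Calogero--Moser space, and deformed Harish-Chandra
homomorphism}, Invent. Math. 147 (2002).

\bibitem[Fa]{Fa} B. Fantechi, {\em Deformation of Hilbert schemes of
points on a surface}, Compositio Math. 98 (1995).

\bibitem[GK]{GK} V. Ginzburg, D. Kaledin, {\em Poisson deformations of
symplectic quotient singularities}, Adv. Math. 186 (2004).

\bibitem[Go]{Go} I. Gordon, {\em Baby Verma modules for rational
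Cherednik algebras}, Bull. London Math. Soc. 35 (2003).

\bibitem[SGA2]{SGA2} A. Grothendieck, {\em Cohomologie locale des
faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et
globaux}, North-Holland, 1968.

\bibitem[IR]{IR} Y. Ito, M. Reid, {\em The McKay correspondence for
finite subgroups of $SL(3,\C)$}, in: Higher-dimensional complex
varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[KW]{KW} V. Kac, K. Watanabe, {\em Finite linear groups whose
ring of invariants is a complete intersection}, Bull. Amer. Math. Soc.
6 (1982).

\bibitem[K1]{K1} D. Kaledin, {\em Dynkin diagrams and crepant
resolutions of quotient singularities}, arXiv preprint, March 1999.

\bibitem[K2]{K2} D. Kaledin, {\em Normalization of a Poisson algebra
is Poisson}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[Mu]{Mu} D. Mumford, {\em A remark on the paper of M.
Schlessinger}, Rice Univ. Studies 59 (1973).

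\bibitem[N1]{N1} Y. Namikawa, {\em Deformation theory of singular
symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem[N2]{N2} Y. Namikawa, {\em On deformations of $\Q$-factorial
symplectic varieties}, J. Reine Angew. Math. 599 (2006).

\bibitem[N3]{N3} Y. Namikawa, {\em Poisson deformations of affine
symplectic varieties}, Duke Math. J. 156 (2011).

\bibitem[OT]{OT} P. Orlik, H. Terao, {\em Arrangements of
hyperplanes}, Springer, 1992.

\bibitem[P]{P} H. Pinkham, {\em Deformations of algebraic varieties
with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[Sch]{Sch} M. Schlessinger, {\em Rigidity of quotient
singularities}, Invent. Math. 14 (1971).

\bibitem[V]{V} M. Verbitsky, {\em Holomorphic symplectic geometry and
orbifold singularities}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
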